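\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ep}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\la}{\lessapprox}
\newcommand{\lr}[1]{\langle #1\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\lifespan}{LifeSpan}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\begin{document}
\begin{center}
\Large{\bf Global existence of small solutions to quadratic Schr\"odinger equations on the line via a self-generated damping}
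\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
{\footnotesize {\bf Abstract.}
We study the Cauchy problem
\[
\begin{cases}
\pa_tu-i\pa_x^2u=|u|^2+au^2+b\bar u^2, & (t,x)\in(0,\infty)\times\R,\\
u(0,x)=\ep f(x), & x\in\R.
\end{cases}
\]
The power $2$ lies below the Fujita exponent $3$, and for $a=b=0$ small solutions can blow up. We prove that for an open set of coefficients $(a,b)\in\C^2$, every Schwartz function $f$ with nonzero mean gives a global solution when $\ep$ is small. The set contains $|u|^2-\lambda u^2$ for $\lambda$ slightly larger than $1$. These equations do have blowup solutions, and for $|u|^2-\lambda u^2$ the heat and damped wave equations have small data blowup. The small Schr\"odinger solutions survive because their radiation produces, through the term $|u|^2$, a non-oscillating field which damps the radiation. As a result their $L^2$-norm decays almost exactly like $t^{-1/2}$.}
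\end{quote}

\section{Introduction}

We consider the long time behavior of solutions to
\begin{equation}\label{nls}
\begin{cases}
\pa_tu-i\pa_x^2u=N(u), & (t,x)\in(0,\infty)\times\R,\\
u(0,x)=\ep f(x), & x\in\R,
\end{cases}
\qquad N(z)=|z|^2+az^2+b\bar z^2,
\end{equation}
where $a,b\in\C$, $f\in\mathcal S(\R)$ and $\ep>0$ is a small parameter. Every quadratic nonlinearity that contains $|u|^2$ takes this form after $u$ is multiplied by a constant. The example to keep in mind is
\begin{equation}\label{model}
N_\lambda(z)=|z|^2-\lambda z^2,\qquad \lambda\in\R.
\end{equation}

For the heat equation $\pa_tu-\Delta u=u^p$ in $\R^d$, Fujita \cite{Fujita} showed that all positive solutions blow up when $1<p<1+2/d$. Small data blowup in this range was found for the damped wave equation by Li--Zhou \cite{LZ} and Todorova--Yordanov \cite{TY}, and for the Schr\"odinger equation with nonlinearity $|u|^p$ by Ikeda--Wakasugi \cite{IW}. Ikeda--Sobajima \cite{IS} treated the three types of equation by one test function argument, which also bounds the lifespan at the critical power and in cones. The only property of the nonlinearity that this argument needs is $\re(e^{i\vartheta}N(z))\ge c|z|^p$ for some $\vartheta\in\R$ and $c>0$. Under the same hypothesis Miyazaki--Sobajima \cite{MS} excluded scattering below the Strauss exponent. One would like to know whether this positivity is only a device of the proof, or whether the Fujita phenomenon can disappear without it.

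For quadratic Schr\"odinger equations, small data global existence is classical when $d\ge4$ (Strauss \cite{Strauss}). For $d=3$ it holds for $u^2$ and $\bar u^2$ (see Germain--Masmoudi--Shatah \cite{GMS} and the references there), while Ginibre--Hayashi \cite{GH} proved almost global existence in the presence of $|u|^2$. For $d=2$, Liu \cite{Liu} recently proved almost global existence for $au^2+b\bar u^2$. On the line a free wave decays only like $t^{-1/2}$, so a quadratic term is far from perturbative. Global results below the cubic power usually rest on a sign of the mass flow, as in Kita--Shimomura \cite{KS}, or on derivatives in the nonlinearity. On the torus, Jaquette--Lessard--Takayasu \cite{JLT} found global solutions of the equation with nonlinearity $u^2$ near spatially constant ones. For \eqref{nls} we know of no published small data global existence theorem, apart from the cases in which the mass is conserved.

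Our purpose is to show that the Fujita phenomenon does disappear. For an open set of coefficients, {\it the solution of \eqref{nls} is global for every $f\in\mathcal S(\R)$ with $\int f\,dx\ne0$ and all small $\ep$} (Theorem \ref{main}). No symmetry of $f$ and no condition on the phase of its mean is needed. The same equations also have solutions that blow up (Theorem \ref{blow}). For the family \eqref{model} the picture is as follows.
\begin{itemize}
\item If $|\lambda|<1$, then $\re N_\lambda(z)\ge(1-|\lambda|)|z|^2$, and the argument of \cite{IW,IS} gives blowup for every $\ep>0$ when $\re\int f\,dx>0$.
\item If $\lambda=1$, the mass is conserved and all solutions are global.
\item If $1<\lambda<\lambda_0$, small solutions are global by Theorem \ref{main}. Yet $N_\lambda(z)=-(\lambda-1)z^2$ for real $z$, so the heat and damped wave equations with this nonlinearity blow up for arbitrarily small negative data.
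\end{itemize}
Thus, as $\lambda$ increases through $1$, small data blowup stops exactly where the positivity is lost, and it stops only for the Schr\"odinger equation.

The reason is the term $|u|^2$ itself. An outgoing wave leaves behind it a non-oscillating field $W\approx\int|u|^2\,dt$. For our nonlinearities $W$ stays in a sector where the linearization of $N$ is dissipative, and it settles at size $1/t$. It then damps the slower waves, as well as the low frequencies which would otherwise cause blowup. The fastest waves always escape and extend the damped region. The main difficulty is to show that this process never stops, although we know neither the position nor the shape of its front. This is done in Lemma \ref{key}.

In Section 2 we exhibit the mechanism on a reduced system of transport equations. In Section 3 we show that this system describes the solution somewhat beyond the time $\ep^{-2}$, and we prove the key lemma which continues the solution from then on. Section 4 contains the main theorems and their proofs.

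\section{The damping mechanism for a reduced system}

We write $N'(z)y=N_z(z)y+N_{\bar z}(z)\bar y$, where $N_z=\bar z+2az$ and $N_{\bar z}=z+2b\bar z$. Then $N(z+y)=N(z)+N'(z)y+N(y)$.

\begin{definition}\label{defA}
Let $0<\mu<1/5$. We say that $N$ satisfies $({\rm A}_\mu)$ if $|a|,|b|\le2$ and there is a closed sector $\Gamma=\{|\arg z|\le\vartheta\}$, $0<\vartheta\le\pi/3$, such that $N(z)$ points strictly into $\Gamma$ on $\pa\Gamma\setminus\{0\}$, and for $z\in\Gamma$, $y\in\C$,
\begin{gather}
-\mu(\re z)^2\le\re N(z)\le-\tfrac12\mu(\re z)^2,\label{A1}\\
\re(\bar y\,N'(z)y)\le-\tfrac{15}8\mu(\re z)|y|^2,\label{A2}\\
2\re N_z(z)\le-\re z.\label{A3}
\end{gather}
\end{definition}

\begin{remark}\label{open}
Let $\lambda-1>0$ be small and $\mu=\frac{21}{20}(\lambda-1)$. Then $N_\lambda(1)=1-\lambda$, the symmetric map $N_\lambda'(1)$ has eigenvalues $2-2\lambda$ and $-2\lambda$, and $(N_\lambda)_z(1)=1-2\lambda$. So \eqref{A1}--\eqref{A3} hold strictly in a narrow sector. Also $\im(N_\lambda(z)/z)=-(1+\lambda)\im z$. Hence $({\rm A}_\mu)$ holds for all $(a,b)$ in a neighborhood of $(-\lambda,0)$.
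\end{remark}

From now on $N$ satisfies $({\rm A}_\mu)$, $f\in\mathcal S(\R)$ and $\int f\,dx\neq0$. The letter $\gamma$ denotes {\it absolute} constants, and $\mu$ is small in terms of these. The letters $C,c$ denote positive constants that may depend on all fixed quantities, but not on $\ep$ or $t$. The parameter $\ep$ is chosen last. Put
\begin{gather*}
\Lambda=\log(1/\ep),\quad T_0=\ep^{-2}\Lambda^{-1},\quad T=\ep^{-2-4\mu},\quad [t]=1+t/T_0,\\
t_0=\ep^{-9/10},\quad \ell_0=\Lambda T_0^{1/2},\quad R=\ep^{-7/4},\quad \phi=x^2/(4t).
\end{gather*}

Recall that $e^{it\pa_x^2}f$ is asymptotic to $t^{-1/2}e^{i\phi}g_0(x/t)$, where $g_0(v)=(2i)^{-1/2}\hat f(v/2)$. Fix $v_0>0$ such that $g_0$ has no zero on $[-2v_0,2v_0]$. Insert $u=W+e^{i\phi}A$ in \eqref{nls}, keep the terms with phases $0$ and $\phi$, and drop the second derivatives of $W$ and $A$. This suggests the system
\begin{equation}\label{red}
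\pa_tW=N(W)+|A|^2,\qquad \Big(\pa_t+\frac xt\pa_x\Big)\Psi=N_z(W),\qquad A=\ep t^{-1/2}g_0(x/t)e^{\Psi}.
\end{equation}
We solve it for $t\ge\ell_0$, with $W=\Psi=0$ for $t\le\ell_0$. Set
\[
\alpha=\re W,\quad \rho=1_{t\ge\ell_0}|A|^2,\quad D=\int_0^t\rho\,ds,\quad g(t,v)=t^{1/2}A(t,vt).
\]
Since $1\in\Gamma$, the field $W$ stays in $\Gamma$. Hence $|W|\le2\alpha$, and by \eqref{A3}
\begin{equation}\label{damp}
\frac d{dt}\,2\re\Psi(t,vt)\le-\alpha(t,vt).
\end{equation}
In particular $|g|$ decreases in $t$. By \eqref{A1} and comparison for ordinary differential equations,
\begin{equation}\label{ode}
\frac{D}{1+\mu tD}\le\alpha\le D,\qquad \alpha(t)\le\frac4{\mu t}+\int_{t/2}^t\rho\,ds.
\end{equation}
With these bounds, Picard iteration along characteristics gives a global solution of \eqref{red}, smooth and rapidly decreasing in $x$. Moreover $D\le C\ep^2\Lambda=C/T_0$ for $t\le T$. For $t>\ell_0$ and $x\ne0$ we have the balance law
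\begin{equation}\label{law0}
\pa_tq+\pa_x\rho=2\re N_z(W)\,q,\qquad q=t\rho/x.
\end{equation}

\begin{lemma}\label{lemred}
The following hold for $t\le T$.
\begin{itemize}
\item[\bf (i)] If $0<v\le v'\le\ep^{-4/5}v$, then $\int_v^{v'}|g(t,\pm\xi)|^2\,d\xi/\xi\le4/t$. Consequently $\int_{t/2}^t\rho\,ds\le8/t$ and $|W|\le24/(\mu t)$.
\item[\bf (ii)] If $|x|\le2R$, then $\alpha\ge(\mu t+CT_0)^{-1}$ for $t\ge T_0$, and $e^{\re\Psi}\le C[t]^{-1/(2\mu)}$.
\item[\bf (iii)] If $t\ge T_0$ and $|x|\le v_0t$, then $D\ge c(\ep^{-2}+|x|)^{-1}$. There is $v_1>0$, independent of $\ep$, such that $|g(T,v)|\le C\ep^2$ for $|v|\le v_1$.
\end{itemize}
\end{lemma}

\begin{proof}
We treat $x\ge0$; the other side is the same.

(i) Let $\Phi(t,\xi)=\int_\xi^{v'}|g(t,\xi')|^2\,d\xi'/\xi'$ for $v\le\xi\le v'$. Since $\Phi\le C/T_0$, the claim holds for $t\le cT_0$. For later times $tv/v'\ge\ell_0$, so the substitution $s=t\xi/\xi'$ and the monotonicity of $|g|$ give $D(t,\xi t)\ge\Phi(t,\xi)$. By \eqref{damp} and \eqref{ode}, $\Phi=\Phi(t,v)$ satisfies
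\[
\pa_t\Phi\le-\int_0^\Phi\frac{\varphi\,d\varphi}{1+\mu t\varphi}\le-\frac{\Phi^2}{2(1+\mu t\Phi)}.
\]
Hence $\Phi$ cannot cross $4/t$. The same substitution bounds $\int_{t/2}^t\rho(s,x)\,ds$ by $\int_{x/t}^{2x/t}|g(t/2,\xi)|^2d\xi/\xi$. The bound for $W$ follows from \eqref{ode}.

(ii) For $t\le T_0$ we have $|\Psi|\le C$. Therefore
\[
D(T_0,x)\ge c\ep^2\int_{2R/v_0}^{T_0}\frac{dt}t\ge\frac c{T_0}\qquad(x\le2R).
\]
Now use \eqref{ode} and \eqref{damp}.

(iii) The case $x\le R$ was just treated. For $x\ge R$ let $d(x)=D(x/v_0,x)$. Integrating over $R/(2v_0)\le t\le R/v_0$ gives $d(R)\ge c\ep^2$. By \eqref{law0},
\[
d'(x)=q(\ell_0,x)+\int_{\ell_0}^{x/v_0}2\re N_z(W)\,q\,dt\ge-Cd(x)^2,
\]
which proves the first claim. It follows that $\alpha(t,vt)\ge1/(2\mu t)$ for $|v|\le v_1$ and $t\ge C\ep^{-2}$, if $v_1$ is small. Then \eqref{damp} gives $|g(T,v)|^2\le C\ep^2(\ep^2T)^{-1/(2\mu)}=C\ep^4$.
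\end{proof}

\begin{lemma}\label{lemder}
For $t\le T$, $j\ge1$ and $n\ge0$ we have $|W|\le CT_0^{-1}\lr{x/t}^{-n}$ and
\begin{equation}\label{der1}
|\pa_x^j\Psi|+T_0\lr{x/t}^n|\pa_x^jW|\le C[t]^{\gamma j}(\ell_0+|x|)^{-j}.
\end{equation}
If $|x|\le2R$ and $j=1,2$, then
\begin{equation}\label{der2}
|\pa_x^jW|\le CT_0^{-1}[t]^{-15/8}(\ell_0+|x|)^{-j}.
\end{equation}
\end{lemma}

\begin{proof}
The first bound follows from $|W|\le2D$. Let $p_j(t)=\int_0^t\sup_x(\ell_0+|x|)^j|\pa_x^jW|\,ds$. From
\[
\pa_x^j\Psi(t,x)=\int_0^t(s/t)^jN_z(\pa_x^jW)(s,sx/t)\,ds
\]
we get $|\pa_x^j\Psi|\le5p_j(\ell_0+|x|)^{-j}$. Next,
\[
\pa_t\pa_x^jW=N'(W)\pa_x^jW+2\rho\re\pa_x^j\Psi+Q_j,
\]
where $Q_j$ contains only derivatives of $W,\Psi$ of order less than $j$. The first term on the right is dissipative. By Lemma \ref{lemred}(i), $\int_0^t\rho\,[s]^2ds\le T_0^{-1}(C+\gamma[t])$. Thus $p_j^*(t)=\sup_{s\le t}p_j(s)/[s]^2$ satisfies
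\[
(p_j^*)'\le T_0^{-1}\big(C[t]^{-2}+\gamma[t]^{-1}\big)p_j^*+\sup_x\,(\ell_0+|x|)^j\int_0^t|Q_j|\,ds,
\]
with $\gamma$ independent of $j$. For $t\ge\ell_0$, each derivative of $g_0(x/t)$ gains a factor $(\ell_0+|x|)^{-1}$. Gronwall's inequality and induction give $p_j\le C[t]^{\gamma(2j-1)}$ with a larger $\gamma$. Inserting this in the equation for $\pa_x^jW$ and using the rapid decay of $g_0$, we obtain \eqref{der1}.

For $|x|\le2R$, Lemma \ref{lemred}(ii) and \eqref{A2} bound the propagator of $\pa_t-N'(W)$ from time $s$ to time $t$ by $C([s]/[t])^{15/8}$. There we also have $|\pa_x^j\rho|\le C\ep^2t^{-1}[t]^{-3}(\ell_0+|x|)^{-j}$ for $j\le2$, because $\mu$ is small. Duhamel's formula gives \eqref{der2} for $j=1$, and then for $j=2$.
\end{proof}

\begin{remark}
The nonzero mean enters through the logarithm in Lemma \ref{lemred}(ii). Because of it the damping starts at time $T_0$, when the free wave still has size $\Lambda^{-1/2}/T_0$, which is smaller than $W$.
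\end{remark}

\section{Preliminaries for the full equation}

\subsection{Notation and linear estimates}

Put $\cL=\pa_t-i\pa_x^2$ and $D_x=-i\pa_x$. Fix a smooth even function $0\le\chi\le1$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Let $\theta=\mu/20$, let $\nu>0$ be such that $\nu/\theta$ is smaller than a suitable absolute constant, and fix an integer $m\ge10/\nu$. With $X=t^{1+2\nu}$ and $K=t^\nu$ define
\[
\|y\|_\circ=\|\lr{x/X}^my\|_2,\qquad \|y\|_*=\|y\|_\circ+\|\lr{D_x/K}^my\|_2.
\]
The usual interpolation between weights and derivatives gives
\begin{equation}\label{comm}
\|[\pa_x^2,(x/X)^m]y\|_2\le CKX^{-1}\|y\|_*.
\end{equation}
The problem \eqref{nls} is locally well-posed in $H^1$, and the solution continues, with values in $\mathcal S(\R)$, as long as $\int\|u\|_\infty dt$ is finite.

We use the Strichartz estimate and the smoothing estimates of Kenig--Ponce--Vega \cite{KPV1,KPV2}. On any interval starting at $t_1$,
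\begin{align}
\|y\|_{L^\infty_tL^2_x\cap L^4_tL^\infty_x}+\||D_x|^{1/2}y\|_{L^\infty_xL^2_t}&\le\gamma\big(\|y(t_1)\|_2+\|\cL y\|_{L^1_tL^2_x}\big),\label{str}\\
\||D_x|^{1/2}y\|_{L^\infty_tL^2_x}+\|\pa_xy\|_{L^\infty_xL^2_t}&\le\gamma\|\cL y\|_{L^1_xL^2_t}\qquad\text{if }y(t_1)=0.\label{kpv}
\end{align}
Finally, if $p(D_x)$ is convolution with $\check p$, then expanding $\phi(x-y)$ gives, for $1\le r\le\infty$ and any amplitude $A$,
\begin{equation}\label{mult}
\big\|p(D_x)(e^{i\phi}A)-p\big(\tfrac x{2t}\big)e^{i\phi}A\big\|_r\le\|x\check p\|_1\|A_x\|_r+|t|^{-1}\|x^2\check p\|_1\|A\|_r.
\end{equation}

\subsection{Approximation up to the time $T$}

In this subsection $X$ and $K$ are frozen at $t=T$. Let $\chi_R=\chi(x/R)$ and $w=e^{i\phi}A$. The terms of $N(W+w)$ that were left out of \eqref{red} are $e^{il\phi}F_l$, where $F_2=aA^2$, $F_{-1}=N_{\bar z}(W)\bar A$ and $F_{-2}=b\bar A^2$. For $t_0\le t\le T$ define
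\[
U=W+w+U_2,\qquad U_2=\sum_{l}\frac{t\,e^{il\phi}F_l}{1+i(l^2-l)\phi},\qquad \cR=\cL U-N(U).
\]

\begin{lemma}\label{lemres}
For $t_0\le t\le T$,
\begin{equation}\label{res1}
\int_{t_0}^t[s]^{15/8}\|\chi_R\cR\|_2\,ds\le C\Lambda^{-1/2}T_0^{-3/4}[t].
\end{equation}
The integrals over $[t_0,T]$ of $\|\cR\|_*$, $\|x\cR\|_2$ and $\|\pa_x\cR\|_2$ are at most $\ep^{3/2-\gamma\mu}$, $\ep^{1/2-\gamma\mu}$ and $\ep^{19/10-\gamma\mu}$, respectively.
\end{lemma}

\begin{proof}
Let $\cA=\ep t^{-1/2}\lr{x/t}^{-n}e^{\re\Psi}$ with $n$ large. We use the identity
\[
e^{-il\phi}\cL(e^{il\phi}F)=\frac{i(l^2-l)\phi}tF+\Big(\pa_t+\frac{lx}t\pa_x+\frac l{2t}-i\pa_x^2\Big)F.
\]
Together with \eqref{red} and Lemma \ref{lemder} it gives
\begin{gather}
\cR=-iW_{xx}-1_{t<\ell_0}|A|^2-ie^{i\phi}A_{xx}+\cR_2,\nonumber\\
|A_{xx}|\le C[t]^\gamma\cA\big(t^{-2}+1_{t\ge\ell_0}(\ell_0+|x|)^{-2}\big),\nonumber\\
|\cR_2|+t^{-1}|U_2|\le C[t]^\gamma\lr{x/\sqrt t}^{-2}\cA\,(T_0^{-1}+\cA).\label{U2}
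\end{gather}
Hence $\|\cR\|_2\le C[t]^\gamma\varrho(t)$, where
\[
\varrho=T_0^{-1}\ell_0^{-3/2}+1_{t<\ell_0}\ep^2t^{-1/2}+\ep t^{-2}+\ep t^{-1/2}\ell_0^{-3/2}+\ep T_0^{-1}t^{-1/4}+\ep^2t^{-3/4}.
\]
On $|x|\le2R$, \eqref{der2} and Lemma \ref{lemred}(ii) allow us to replace $[t]^\gamma$ by $[t]^{-15/8}$. The function $\varrho$ decreases and $\int_{t_0}^{T_0}\varrho\,dt\le C\Lambda^{-1/2}T_0^{-3/4}$. This proves \eqref{res1}.

Each derivative costs at most a factor $C\lr{x/t}$, which gives the bound for $\|\cR\|_*$. The weight $x$ costs $t$ on the term $\ep t^{-2}$, and $C(\ell_0+\sqrt t)$ on the others. Up to factors $\ep^{-\gamma\mu}$, the four terms of $\cR$ contribute $\ep^{5/2}$, $\ep^2t_0^{-1/2}$, $\ep/t_0$ and $\ep^2t_0^{-1/4}$ to $\int\|\pa_x\cR\|_2\,dt$.
\end{proof}

For the outer wave $w^e=(1-\chi_R)w$ we only know that $\int\|w^e\|_\infty dt\le C\ep^{-2\mu}$, which is too large for Gronwall's inequality. We use its oscillation instead.

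\begin{lemma}\label{lemlin}
For $t_0\le s\le t\le T$, the propagator of $\cL y=N'(W+w^e)y$ from $s$ to $t$ has norm at most $C([t]/[s])^{\gamma/\sqrt\mu}$, both for $\|\cdot\|_2$ and for $\|\cdot\|_*$.
\end{lemma}

\begin{proof}
Up to time $T_0$ Gronwall's inequality suffices. Let $T_0\le t_1\le t\le(1+c_0\mu)t_1$, where $c_0$ is a small absolute constant. We show that $\|y\|_2$ grows at most by a factor $1+\gamma\sqrt\mu$ on this interval.

Write $y=t^{-1/2}e^{i\phi}\eta(\tau,v)$ with $\tau=-1/t$ and $v=x/t$. Then $\|\eta\|_2=\|y\|_2$, the $\tau$-interval has length at most $\mu/t_1$, and $(\pa_\tau-i\pa_v^2)\eta=F_W+F$. The term $F_W$, which comes from $W$, is dissipative, and $\|F_W\|_{L^1L^2}\le\gamma c_0\|\eta\|_{L^\infty L^2}$ by Lemma \ref{lemred}(i). Up to complex conjugation of the factors, $F$ is a linear combination of the sums
\[
\sum_kt^{3/2}e^{ilt v^2/4}g_k\,\eta,\qquad l\in\{1,-1,-3\}.
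\]
Here $k$ is dyadic, and $g_k$ is a smooth localization of $(1-\chi_R)g$ to $k/2\le|v|\le2k$. Only $|v|\ge\ep^{1/3}$ occurs. By Lemma \ref{lemred}(i) and the rapid decay of $g_0$,
\begin{equation}\label{fluxk}
\sum_kk^{-1}\|g_k\|_{L^2_vL^\infty_\tau}^2\le\gamma/t_1.
\end{equation}
Let $\Pi_k=\chi(32D_v/(t_1k))$ and
\[
\|\eta\|_{\mathcal X}=\|\eta\|_{L^\infty_\tau L^2_v}+\sup_k(t_1k)^{1/2}\|(1-\Pi_k)\eta\|_{L^\infty_vL^2_\tau}.
\]
In the $k$-th term split $\eta=(1-\Pi_k)\eta+\Pi_k\eta$. The first parts have boundedly overlapping supports. By \eqref{fluxk} their sum has norm at most $\gamma t_1^{1/2}\|\eta\|_{\mathcal X}$ in $L^2_{\tau,v}$, and so at most $\gamma\sqrt\mu\|\eta\|_{\mathcal X}$ in $L^1L^2$. Call the second parts $F^k$. All $|\Pi_k\eta|$ are dominated by the maximal function of $\eta$, so the Cauchy--Schwarz inequality and \eqref{fluxk} give
\[
\sum_k(t_1k)^{-1/2}\|F^k\|_{L^1_vL^2_\tau}\le\gamma\sqrt\mu\|\eta\|_{\mathcal X}.
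\]
The function $\Pi_kF^k$ involves only frequencies of $e^{iltv^2/4}g_k$ below $t_1k/8$, while the derivative of the phase is at least $t_1k/4$ in modulus. By \eqref{mult} and \eqref{der1}, that part of $e^{iltv^2/4}g_k$ is bounded by $\ep^{1-\gamma\mu}/(t_1k^2)$. Thus $\sum_k\|\Pi_kF^k\|_{L^1L^2}\le\ep\|\eta\|_{\mathcal X}$.

To $(1-\Pi_k)F^k$ we apply \eqref{kpv}. The kernels of $(1-\Pi_k)|D_v|^{-1/2}$ and $(1-\Pi_k)(1-\Pi_{k'})\pa_v^{-1}$ have $L^1$-norms at most $\gamma(t_1k)^{-1/2}$ and $\gamma t_1^{-1}(kk')^{-1/2}$. With \eqref{str} we obtain
\[
\|\eta\|_{\mathcal X}\le\gamma\|y(t_1)\|_2+\gamma(c_0+\sqrt\mu)\|\eta\|_{\mathcal X},\qquad \Big|\iint F\bar\eta\,dv\,d\tau\Big|\le\gamma\sqrt\mu\|\eta\|_{\mathcal X}^2.
\]
The energy identity now gives the factor $1+\gamma\sqrt\mu$. Iteration proves the $L^2$ bound.

For $\|\cdot\|_*$, apply the argument to the vector formed by $(x/X)^my$ and $(\pa_x/K)^jy$, $0\le j\le m$. Leibniz's rule produces the new potentials $(ix/(2tK))^jw^e$ with $j\ge1$. They satisfy \eqref{fluxk} with $o(1)$ in place of $\gamma$ as $\ep\to0$, since $g_0$ is negligible for $|v|\ge K^{1/2}$. The other new terms, including \eqref{comm}, have operator norms whose integral over $[t_0,T]$ is $o(1)$.
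\end{proof}

\begin{proposition}\label{propapp}
The solution of \eqref{nls} exists on $[0,T]$, and at time $T$
\[
\|u-W-w\|_2\le CT^{-3/4-2\theta},\qquad \|u-W-w\|_*\le CT^{-7/10}.
\]
\end{proposition}

\begin{proof}
Since $\ep t_0\ll1$ and $\|N(\ep e^{it\pa_x^2}f)\|_*\le C\ep^2\lr t^{-1/2}$, the energy estimate gives $\|u-\ep e^{it\pa_x^2}f\|_*\le C\ep^2t_0^{1/2}$ on $[0,t_0]$. Also $\|\ep e^{it_0\pa_x^2}f-w(t_0)\|_*\le C\ep/t_0$. So $Z=u-U$ satisfies $\|Z(t_0)\|_*\le C\ep^{31/20}$, and
\begin{equation}\label{Zeq}
\cL Z=N'(U)Z+N(Z)-\cR.
\end{equation}
By Lemma \ref{lemred}(ii) and \eqref{U2},
\begin{equation}\label{smallpot}
\int_{t_0}^T\big(\|\chi_Rw\|_\infty+\|U_2\|_\infty\big)dt\le C\Lambda^{-1/2}.
\end{equation}

{\it The inner part.} Put $U^c=\chi_RU+(1-\chi_R)W(t,0)$ and let
\[
\cL Z_c=N'(U^c)Z_c+N(Z_c)-\chi_R\cR,\qquad Z_c(t_0)=0.
\]
The function $\chi_RW+(1-\chi_R)W(t,0)$ takes values in $\Gamma$ and obeys the lower bound of Lemma \ref{lemred}(ii) on all of $\R$. As long as $\int\|Z_c\|_\infty dt\le1$, we get from \eqref{A2}, \eqref{smallpot} and \eqref{res1} that
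\begin{equation}\label{Zc}
\|Z_c(t)\|_2\le C\Lambda^{-1/2}T_0^{-3/4}[t]^{-7/8}.
\end{equation}
Apply \eqref{str} on $[t_0,T_0]$ and on the later dyadic intervals. Since $7/8>3/4$, this gives $\int\|Z_c\|_\infty dt\le C\Lambda^{-1/2}$. Hence $Z_c$ exists and \eqref{Zc} holds up to time $T$.

Next we localize $Z_c$. We have $|\pa_xU^c|\le C|x|\ep t^{-3/2}[t]^{-1}+p(t)$ with $\int p\,dt\le\ep^{1-\gamma\mu}$. Let $p_*=\sup_t\|\pa_xZ_c\|_2$. The energy estimates for $xZ_c$ and $\pa_xZ_c$ and Lemma \ref{lemres} yield
\[
\|xZ_c\|_2\le Ctp_*+\ep^{1/2-\gamma\mu},\qquad p_*\le\ep^{19/10-\gamma\mu}+C\Lambda^{-1/2}p_*+\ep^{3/2-\gamma\mu}t_0^{-1/2}.
\]
Therefore $p_*\le\ep^{19/10-\gamma\mu}$ and $\|Z_c\|_{L^2(|x|\ge R)}\le\ep^{33/20-\gamma\mu}$.

{\it The outer part.} The function $Z_e=Z-Z_c$ solves
\[
\cL Z_e=N'(U+Z_c+\tfrac12Z_e)Z_e+N'(U-U^c)Z_c-(1-\chi_R)\cR.
\]
The last two terms are supported in $|x|\ge R$, and their norm in $L^1L^2$ is at most $\ep^{33/20-\gamma\mu}$. As long as $\int\|Z_e\|_\infty dt\le1$, Lemma \ref{lemlin}, \eqref{smallpot} and Gronwall's inequality give $\|Z_e\|_2\le\ep^{31/20-\gamma\sqrt\mu}$. Since $\int\|U\|_\infty dt\le\ep^{-\gamma\mu}$, \eqref{str} then gives
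\[
\int\|Z_e\|_\infty dt\le T^{3/4}\ep^{31/20-\gamma\sqrt\mu}\ll1.
\]
So $u$ exists up to time $T$. Lemma \ref{lemlin}, applied to \eqref{Zeq} with $\|N(Z)\|_*\le C\|Z\|_\infty\|Z\|_*$, gives $\|Z\|_*\le\ep^{3/2-\gamma\sqrt\mu}$. To conclude, note that $[T]\ge T^{20\theta}$, and that $U_2(T)$ satisfies both asserted bounds by \eqref{U2}, Lemma \ref{lemred}(ii) and \eqref{der1}.
\end{proof}

\subsection{Key lemma for global continuation}

We do not expect the approximation to last forever, because small fast errors can overtake the front of $w$. For $t\ge T$ we therefore build $W$ from the solution itself, and we reuse the letters $\alpha,\rho,q,D$ for the corresponding quantities. The scales $X,K$ depend on $t$ again, and
\[
\kappa=t^{-\nu},\qquad \ell=t^{1/2-4\theta}.
\]
We write $F_1\la F_2$ for $F_1\le Ct^{\gamma\nu}F_2$. A dot denotes the time derivative of an operator.

Let $P=1-\chi(D_x/\kappa)$. Let $S$ be convolution with $\sigma_\ell=\ell^{-1}\sigma(\cdot/\ell)$. Here $\sigma$ has integral $1$, and is the convolution of $\lr x^{-4m}$ with an even nonnegative Schwartz function whose spectrum lies in $[-1,1]$. Thus $\sigma\asymp\lr x^{-4m}$, $|x\sigma'|+|\sigma^{(j)}|\le C\sigma$, and $PS=0$.

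If $h$ has spectrum in $|\xi|\ge\kappa$, put $H=\pa_x^{-1}h=\mathsf k*h$, where $\mathsf k$ is the kernel of $(1-\chi(4\xi/\kappa))/(i\xi)$. Define
\[
\rho=S|h|^2,\qquad q=\tfrac12S\im(\bar Hh).
\]
Since $|\mathsf k|\le C_n\lr{\kappa x}^{-n}$, we have $\sigma_\ell*|\mathsf k|\le C\kappa^{-1}\sigma_\ell$. Hence
\begin{equation}\label{dom}
|q|\le S\big(|h|\,(|\mathsf k|*|h|)\big)\le C_0\kappa^{-1}\rho.
\end{equation}

We remove the non-resonant terms by a normal form in the sense of Shatah \cite{Shatah}. Let $B_0$ be the bilinear multiplier with symbol $-i(\xi_1^2+\xi_2^2+(\xi_1+\xi_2)^2)^{-1}$, smoothly cut off where $|\xi_1|+|\xi_2|\le\kappa$. Put
\[
B=B(h)=\tfrac{ia}2H^2+bB_0(\bar h,\bar h)+\tfrac i2\pa_x^{-1}(1-S^2)(h\bar H)+\tfrac i4S^2|H|^2.
\]
If $\cL h=0$, then $\cL(H^2)=-2ih^2$, $\cL(h\bar H)=-2i\pa_x|h|^2$ and $\pa_t|H|^2=-2\pa_x\im(\bar Hh)$. So in general
\begin{equation}\label{LB}
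\cL B=N(h)-S\rho-iSq_x+\tfrac14\pa_x^2S^2|H|^2+B'(h)\cL h+\dot B.
\end{equation}
The momentum identity for $H$ gives the counterpart of \eqref{law0}:
\begin{equation}\label{law}
q_t+\rho_x=\tfrac12S\im\big(\overline{\cL H}\,h+\bar H\cL h\big)+\tfrac14\pa_x^3S|H|^2+\tfrac12\dot S\im(\bar Hh).
\end{equation}

The kernel of $\pa_x^{-1}(1-S^2)$ is $O(\lr{x/\ell}^{1-4m})$. The kernel of $B_0$ has a logarithmic singularity and decays rapidly, so it is bounded by $C_n\prod_{j=1,2}|\kappa x_j|^{-1/4}\lr{\kappa x_j}^{-n}$. Young's inequality and Leibniz's rule give
\begin{equation}\label{Bb}
\begin{aligned}
\|B'(h_1)h_2\|_*&\la\ell^{1/2}\|h_1\|_*\|h_2\|_*,\\
\|B'(h_1)h_2\|_\infty&\la\min\big\{\|h_1\|_2\|h_2\|_2,\ \ell\|h_1\|_\infty\|h_2\|_\infty\big\}.
\end{aligned}
\end{equation}
The same bounds hold for $t\dot B$, and for $PB$ with $\ell$ replaced by $1$.

If $t$ is large and $\|Pu\|_*\le t^{-1/4}$, the equation $h=Pu-PB(h)$ therefore has a unique small solution, which is $C^1$ in $t$. Given $W(T)\in\mathcal S(\R)$ with values in $\Gamma$, we define
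\[
\pa_tW=N(W)+\rho,\qquad V=SW,\qquad r=u-V-B,\qquad Y=W_x+q.
\]
Then $W$ and $V$ take values in $\Gamma$, and $h=Pr$. With $r_0=r-h$ and $\zeta=r_0+B$, \eqref{LB} gives
\begin{gather}
\cL r=N'(V)r+e,\qquad e=e_1-B'(h)\cL h+N'(h)\zeta+N(\zeta),\label{req}\\
e_1=N(V)-SN(W)-\dot SW+iSY_x-\tfrac14\pa_x^2S^2|H|^2+N'(V)B-\dot B.\nonumber
\end{gather}

\begin{lemma}\label{key}
Let $C_*>0$, and let $T$ be large in terms of $C_*,\mu,\nu$. Assume that at time $T$
\begin{gather}
\|Pu\|_*+\|r\|_*\le C_*T^{-1/2+\nu},\qquad \|W\|_\infty\le C_*T^{-1},\label{H1}\\
\|e^{T^{2\nu}\pa_x^2}r\|_2\le C_*T^{-3/4-3\theta/2},\qquad \|Y\|_\circ\le C_*T^{-5/4-7\theta}.\label{H2}
\end{gather}
Assume also that there is a nonnegative $D_0\in C^1(\R)$ such that
\begin{equation}\label{H3}
\begin{gathered}
\frac{D_0}{1+\mu TD_0}\le\re W(T)\le D_0,\qquad D_0\ge T^{-1}\ \text{ for }|x|\le T^{1-\nu},\\
|D_0'+q(T)|\le C_*T^\nu D_0^2+\cE_0\ \text{ for }|x|\ge T^{1-\nu},\qquad\|\lr{x/X}^2\cE_0\|_1\le T^{-1-\theta}.
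\end{gathered}
\end{equation}
Then $u$ exists for all $t\ge T$, and $t^{-1/2-\gamma\nu}\le\|u(t)\|_2\le t^{-1/2+\gamma\nu}$ for large $t$.
\end{lemma}

\begin{proof}
Let $G=e^{\beta\pa_x^2}$ with $\beta=C_2t^{2\nu}$, where $C_2\ge1$ will be fixed in Step 5. For $T\le s\le T^*$ write $I=[s,2s]\cap[T,T^*]$. Space-time norms are taken over $I$. We assume on $[T,T^*]$ that
\begin{equation}\label{boot}
\begin{gathered}
\|r\|_*\le t^{-1/2+2\nu},\qquad \|W\|_\infty\le t^{-1+5\nu},\qquad \|Y\|_\circ\le t^{-5/4-6\theta},\\
\|Gr\|_2\le t^{-3/4-\theta},\qquad \|r_0\|_{L^2L^\infty}\le s^{-1/2},
\end{gathered}
\end{equation}
and we improve each bound by a power of $t$.

\medskip\noindent{\it Step 1: the error $e$.}
By \eqref{Bb}, $\|B\|_*\la t^{-3/4-2\theta}$ and $\|B\|_\infty\la t^{-1}$. Put
\[
\osc W(x)=\int\sigma_\ell(y)|W(x-y)-W(x)|\,dy.
\]
Since $\|q\|_\circ\la\ell^{-1/2}t^{-1}$,
\begin{equation}\label{osc}
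\|\osc W\|_\circ\le C\ell\|W_x\|_\circ\la t^{-3/4-2\theta}.
\end{equation}
The function $N(V)-SN(W)-\dot SW$ has spectrum in $|\xi|\le2/\ell$ and is bounded by $C(\|W\|_\infty+t^{-1})\osc W$. The other terms of $e_1$ are estimated directly, and we get $\|e_1\|_*\la t^{-7/4-2\theta}$.

Next, $\|\lr{D_x/K}^m\zeta\|_2\la t^{-3/4-\theta}$, because $\|r_0\|_2\le C\|Gr\|_2$. The product rule in $H^m\cap L^\infty$ gives
\begin{equation}\label{eb}
\|e\|_*\la t^{-7/4-2\theta}+t^{-1/4-2\theta}\|\cL h\|_*+t^{-1/2}\|\zeta\|_\infty+t^{-3/4-\theta}\|h\|_\infty.
\end{equation}
Let $J=(\int_I\|\cL h\|_*^2dt)^{1/2}$. By \eqref{str}, $\|h\|_{L^4L^\infty}\la s^{-1/2}+s^{1/2}J$. Since $\cL h=P(N'(V)r+e)+\dot Pr$, we find $J\la s^{-1}+s^{-\theta}J$. Hence
\begin{equation}\label{hb}
J\la s^{-1},\qquad \|h\|_{L^4_tL^\infty_x}+\|h\|_{L^\infty_xL^2_t}\la s^{-1/2}.
\end{equation}
By \eqref{Bb}, $\|B\|_{L^2L^\infty}\la s^{-1/2-4\theta}$ and $\|PB\|_{L^2L^\infty}\la s^{-1}$.

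We turn to the low frequencies. If $\psi$ has spectrum in $[-2\kappa,2\kappa]$, then
\[
\|G(\psi h)\|_2\le C\|\psi\|_\infty\|Gh\|_2^{1-\nu}\|h\|_2^\nu.
\]
To see this, cut the spectrum of $h$ into intervals of length $\kappa$, use almost orthogonality, and note that $e^{-\beta\xi'^2}\le Ce^{-(1-\nu)\beta\xi^2}$ for $|\xi-\xi'|\le4\kappa$. We apply it to $\psi=\zeta-PB$. Since $\|N'(h)PB\|_{L^2L^2}\la s^{-3/2}$, we obtain
\[
\|Ge\|_{L^2L^2}\la s^{-5/4-2\theta}+s^{-3/4-\theta}\|\zeta\|_{L^2L^\infty}.
\]
In $\cL r_0=(1-P)(N'(V)r+e)-\dot Pr$ only frequencies of $r$ and $e$ below $3\kappa$ occur. So $\|\cL r_0\|_{L^2L^2}\la s^{-5/4-\theta}$, and \eqref{str} gives $\|r_0\|_{L^2L^\infty}\la s^{-1/2-\theta}$. This improves the last bound in \eqref{boot}. Inserting it in the estimates above, we conclude that
\begin{equation}\label{efinal}
\Big(\int_I\|e\|_*^2\,dt\Big)^{1/2}\la s^{-1-\theta},\qquad \|Ge\|_{L^2L^2}\la s^{-5/4-2\theta}.
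\end{equation}
We also note that the commutators of $N'(V)$ with $P$, $G$ and $\mathsf k*$ have $L^2$ operator norms $\la\|V_x\|_\infty\la t^{-3/2+4\theta}$.

\medskip\noindent{\it Step 2: the balance law.}
We claim that there are $\tilde\rho$ and $\cE\ge0$ with
\begin{equation}\label{law2}
\tfrac12\rho\le\tilde\rho\le2\rho,\qquad |q_t+\tilde\rho_x|\le C\kappa^{-1}\alpha\rho+\cE,\qquad\|\lr{x/X}^2\cE\|_{L^1L^1}\la s^{-1-\theta}.
\end{equation}
The kernel of $\dot S$ is $-(\dot\ell/\ell)\pa_x(x\sigma_\ell)$. Put
\[
\tilde\rho=\rho+\frac{\dot\ell}{2\ell}\big(x\sigma_\ell\,\chi(x/t^{3/4})\big)*\im(\bar Hh).
\]
By \eqref{dom}, $|\tilde\rho-\rho|\la t^{-1/4}\rho$. The rest of the last term in \eqref{law} is negligible by the decay of $\sigma$, and $|\pa_x^3S|H|^2|\la\ell^{-3}\rho$. Both go into $\cE$.

By Step 1, $\cL h-N'(V)h$ and $\cL H-N'(V)H$ are $\la s^{-1-\theta}$ in $L^2L^2$. Their contributions also go into $\cE$, the weight being put on the other factor. What is left is at most $CS(|V||H||h|)$. Replacing $V(y)$ by $W(x)$ inside this convolution produces an error whose weighted $L^1L^1$-norm is at most
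\[
C\int_I\ell\|W_x\|_2\|h\|_\infty\|H\|_\circ\,dt\la s^{-1-2\theta},
\]
by \eqref{osc} and \eqref{hb}. Now \eqref{dom} proves \eqref{law2}.

\medskip\noindent{\it Step 3: decay of the radiation.}
Let $D=D_0+\int_T^t\rho\,dt'$. By \eqref{H3}, the first part of \eqref{ode} remains valid. Put $M=\|r\|_2^2$. We use \eqref{A2}, the inequality $|r|^2\ge\frac12|h|^2-|r_0|^2$, and the identity $\int(\re V)|h|^2dx=\int\alpha\rho\,dx$. They give
\begin{equation}\label{mass}
M'\le-\tfrac{15}8\mu\int\alpha\rho\,dx+p(t),\qquad\int_I|p|\,dt\la s^{-1-\theta}.
\end{equation}
Where $\mu tD\ge4$ we have $\frac{15}8\mu\alpha\ge\frac3{2t}$. Since $\int\rho\,dx\ge M-2\|r\|_2\|r_0\|_2$, it follows that
\[
M'\le-\frac3{2t}M+\frac3{2t}\int_{\{\mu tD<4\}}\rho\,dx+p(t)
\]
with a new $p$ of the same size. For each $x$ we have $\int_I1_{\{\mu tD<4\}}\rho\,dt\le4/(\mu s)$, because $\rho=\pa_tD$. The region $|x|\ge s^{1+3\nu}$ is negligible by the bound on $\|r\|_*$. Hence
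\[
\int_I\int_{\{\mu tD<4\}}\rho\,dx\,dt\le Cs^{3\nu},\qquad\text{and so}\qquad M\le Ct^{-1+3\nu}.
\]

For $M_1=\|(x/X)^mr\|_2+\|(\pa_x/K)^mr\|_2$, \eqref{req} and \eqref{comm} give
\[
M_1'\le-m\nu t^{-1}M_1+Ct^{-1-\nu}\|r\|_*+C\|e\|_*.
\]
As $m\nu\ge10$, we get $M_1\le Ct^{-1/2+\nu}$. Thus $\|r\|_*\le Ct^{-1/2+3\nu/2}$.

Integrate \eqref{law2} over $I\times(-\infty,x)$, and use \eqref{dom} and \eqref{mass}. This gives $\sup_x\int_I\rho\,dt\le Cs^{-1+4\nu}$. Therefore $\|W\|_\infty\le Ct^{-1+4\nu}$, by \eqref{H1} for $t\le2T$ and by the second part of \eqref{ode} for $t\ge2T$. The first two bounds in \eqref{boot} are improved.

\medskip\noindent{\it Step 4: the damped region keeps growing.}
Let $\Theta(x)=T+\lr x^{1/(1-\nu)}$. We claim that there is $C_1$, independent of $C_2$, such that
\begin{equation}\label{lower}
\tfrac{15}8\mu\min\{\re W,\re V\}\ge\frac3{2t}\qquad\text{if }C_1\Theta(x)\le t\le T^*.
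\end{equation}
For $x\ge x_0=T^{1-\nu}$ let $\tau(x)$ solve $\tau'=2C_0\tau^\nu$, $\tau(x_0)=T$. Then $\tau\asymp\Theta$. As long as $\tau(x)\le T^*$, put
\[
d(x)=D_0(x)+\int_T^{\tau(x)}\tilde\rho(t,x)\,dt.
\]
Then $\alpha(t,x)\le2d(x)$ for $t\le\tau(x)$, and
\[
d'=\big(D_0'+q(T)\big)+\big(\tau'\tilde\rho-q\big)\big|_{t=\tau}+\int_T^\tau(q_t+\tilde\rho_x)\,dt.
\]
The middle term is nonnegative by \eqref{dom}. So \eqref{H3} and \eqref{law2} give
\[
(d-E)'\ge-C_3\tau'd^2,\qquad E(x)=\int_x^\infty\Big(\cE_0+\int_T^{T^*}\cE\,dt\Big)dx',
\]
with $C_3$ independent of $C_2$. Summing the weighted bounds on $\cE$ over dyadic $s$ gives $E(x)\le Cx^{-1-\theta+\gamma\nu}\le\tau^{-1-\theta/2}$.

Choose $0<c_1<\min\{1/2,1/(4C_3)\}$. At $x_0$ we have $d-E>c_1/\tau$. At a point where $d-E=c_1/\tau$ we would have $d\le2c_1/\tau$, and hence $(d-E)'>(c_1/\tau)'$. So there is no first such point, and $d\ge c_1/\tau$. The same argument applies for $x\le-x_0$, and \eqref{H3} covers $|x|\le x_0$. By \eqref{ode}, $\alpha\ge(\mu t+C\Theta)^{-1}$ for $t\ge C\Theta$. This proves \eqref{lower} for $W$, with room to spare. It follows for $V$, since all but $o(1)$ of the mass of $\sigma_\ell$ lies in $|x|\le t^{3/4}$.

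\medskip\noindent{\it Step 5: the low frequencies.}
We have
\[
\pa_tY=N'(W)Y+Q,\qquad Q=q_t+\rho_x-N'(W)q.
\]
By \eqref{law}, each term of $Q$ is an average of a product. We estimate one factor $h$ or $H$ in $L^\infty_xL^2_t$ and the other factor in weighted $L^2_{t,x}$. By \eqref{hb},
\[
\|\lr{x/X}^mQ\|_{L^2_xL^1_t}\la s^{-3/2}.
\]
By \eqref{lower}, the propagator of $\pa_t-N'(W)$ from $s$ to $t$ is at most $C\min\{1,((s+\Theta)/t)^{3/2}\}$. Moreover
\begin{equation}\label{Theta}
s+\Theta\le Cs^{1+4\nu}\lr{x/X(s)}^2.
\end{equation}
Considering $|x|\le X(t)$ and $|x|\ge X(t)$ separately, we see that the propagator has norm $\la(s/t)^{3/2}$ with respect to the norms $\|\cdot\|_\circ$ at times $s$ and $t$. Hence $\|Y\|_\circ\la t^{-5/4-7\theta}$.

Finally, $y=Gr$ solves
\[
\pa_ty=(i+\dot\beta)y_{xx}+N'(V)y+F,\qquad F=Ge+[G,N'(V)]r.
\]
Let $\omega=(t^2+100C_1^2\Theta^2)^{1/2}$. Then $|\omega_x|\le Ct^{\nu-1}\omega$. We have $\omega_t\le\omega/(100t)$ where $t\le C_1\Theta$. Elsewhere $\omega_t\le\omega/t$, which is dominated by the damping \eqref{lower}. Therefore
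\[
\frac12\frac d{dt}\|\omega y\|_2^2\le\frac{\|\omega y\|_2^2}{100t}-\dot\beta\|\omega y_x\|_2^2+Ct^{\nu-1}\|\omega y\|_2\|\omega y_x\|_2+\|\omega y\|_2\|\omega F\|_2,
\]
where $C$ does not depend on $C_2$. Since $\dot\beta=2\nu C_2t^{2\nu-1}$, we can fix $C_2$ so large that
\[
\frac d{dt}\|\omega y\|_2\le\frac1{10t}\|\omega y\|_2+\|\omega F\|_2.
\]
By \eqref{Theta}, $\|\omega\psi\|_2\la t\|\psi\|_2^{1-2/m}\|\psi\|_\circ^{2/m}$ for every $\psi$, and $2/m\le\nu$. So \eqref{efinal} gives $\int_I\|\omega F\|_2\,dt\la s^{1/4-2\theta}$, and \eqref{H2} gives $\|\omega y(T)\|_2\la T^{1/4-3\theta/2}$. It follows that $\|Gr\|_2\la t^{-3/4-3\theta/2}$. All bounds in \eqref{boot} are now improved.

\medskip\noindent{\it Step 6: conclusion.}
By continuity \eqref{boot} holds as long as $u$ exists. By \eqref{hb} the integral $\int\|u\|_\infty dt$ is finite on bounded intervals, so $u$ is global. The bound on $\|W\|_\infty$ for $|x|\le t^{1+3\nu}$, and Hardy's inequality with \eqref{osc} for larger $|x|$, give $\|W\|_2\la t^{-1/2}$. Thus $\|u\|_2\la t^{-1/2}$. For large $t$, \eqref{lower} gives
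\[
\|u\|_2\ge\|Gu\|_2\ge\tfrac12\|V\|_2-t^{-3/4}\ge ct^{-1/2-\nu/2}.\qedhere
\]
\end{proof}

\begin{remark}
Steps 3 and 4 work in opposite directions. Radiation of mass much larger than $1/t$ creates enough damping to reduce itself. On the other hand, the flux $d$ that reaches a point is damped only by the field that it has itself created. It therefore obeys a Riccati inequality and cannot die out. Neither statement needs any information on the shape of the front.
\end{remark}

\section{Global existence and blowup for quadratic equations}

\begin{definition}
We write $\lifespan(u)$ for the maximal time of existence of the $H^1$-solution $u$ of \eqref{nls}.
\end{definition}

Our main results are as follows.

\begin{theorem}\label{main}
There is an absolute constant $\mu_0>0$ with the following property. Let $N$ satisfy $({\rm A}_\mu)$ for some $0<\mu\le\mu_0$, let $\delta>0$, and let $f\in\mathcal S(\R)$ satisfy
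\[
\int_\R f(x)\,dx\ne0.
\]
Then there is $\ep_0>0$ such that for $0<\ep\le\ep_0$ the solution of \eqref{nls} has $\lifespan(u)=\infty$, and
\[
t^{-1/2-\delta}\le\|u(t)\|_{L^2}\le t^{-1/2+\delta}\qquad\text{for all large }t.
\]
In particular, there is $\lambda_0>1$ such that this holds for an open set of $(a,b)\in\C^2$ that contains the coefficients of $|u|^2-\lambda u^2$ for all $1<\lambda<\lambda_0$.
\end{theorem}

\begin{theorem}\label{blow}
If $N$ satisfies $({\rm A}_\mu)$, then $\pa_tu-i\pa_x^2u=N(u)$ has solutions that blow up in finite time, with initial data arbitrarily small in $H^1(\R)$.
\end{theorem}

\begin{remark}
By Theorem \ref{blow}, Theorem \ref{main} cannot follow from an a priori bound for all solutions, and the localization of the data is essential. The solutions in Theorem \ref{main} are not asymptotic to a nonzero free wave, with or without a phase correction, since their mass tends to zero.
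\end{remark}

\begin{remark}
We do not classify all quadratic nonlinearities. We do not know whether Theorem \ref{main} holds for all $\lambda>1$ or for all data of mean zero, and our proof is confined to one space dimension.
\end{remark}

\subsection{Proof of Theorem \ref{main}}

Choose $\nu$ as in Section 3.1 and with $\gamma\nu\le\delta$. By Proposition \ref{propapp} the solution exists up to $T=\ep^{-2-4\mu}$. We check the hypotheses of Lemma \ref{key}, taking $W(T)$ and $D_0=D(T,\cdot)$ from Section 2. The functions $\rho,q$ of Section 2 are now denoted by $\rho^0,q^0$. Everything is evaluated at time $T$.

Lemma \ref{lemred}(i) gives $\|W\|_\infty\le C/T$. Lemma \ref{lemder} and Lemma \ref{lemred}(ii) give
\[
\|W_x\|_*\le CT^{-5/4}[T]^{-5/8}+\ep^{2-\gamma\mu}R^{-1/2}\le CT^{-5/4-7\theta},\qquad\|A_x\|_2\le\ep^{1-\gamma\mu}R^{-1}\le T^{-5/4}.
\]
To estimate $w$ we use Lemma \ref{lemred}(iii) for $|v|\le v_1$, Lemma \ref{lemred}(i) for $v_1\le|v|\le T^\nu$, and the decay of $g_0$ for $|v|\ge T^\nu$. Together with \eqref{der1} and \eqref{mult} they give
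\[
\|w\|_*\le CT^{-1/2+\nu},\qquad\|e^{T^{2\nu}\pa_x^2}w\|_2+\|(1-P)w\|_2\le C\ep^2.
\]
Since $\|(1-S)W\|_*\le C\ell\|W_x\|_*$ and $PS=0$, Proposition \ref{propapp} gives $\|Pu\|_*\le CT^{-1/2+\nu}$. So $h$ is defined, and $\|B\|_*\la T^{-3/4-2\theta}$. Therefore
\[
r=w+Z',\qquad\|Z'\|_2\la T^{-3/4-2\theta},\qquad\|Z'\|_*\le CT^{-7/10}.
\]
This proves \eqref{H1} and the first half of \eqref{H2}. The second half follows from the bound on $W_x$ and from
\[
\|q\|_\circ\la\|w\|_\infty\|w\|_\circ+\ell^{-1/2}\|Z'\|_\circ^2\la\ep T^{-1}.
\]

The first line of \eqref{H3} follows from \eqref{ode} and Lemma \ref{lemred}(iii). For $|x|\ge T^{1-\nu}$ and $t\le T$ we have $|q^0|\le T^\nu\rho^0$. Integrating \eqref{law0} in time gives
\[
|D_0'+q^0(T)|\le CT^\nu D_0^2+|q^0(\ell_0)|,
\]
and the last term is negligible by the decay of $g_0$.

It remains to compare $q$ with $q^0$. Let $\tilde q=(1-\chi(2x/T^{1-\nu}))\,T|A|^2/x$, which equals $q^0$ for $|x|\ge T^{1-\nu}$. We have $\|h-w\|_2\le T^{-3/4}$, and we apply \eqref{mult} to $\mathsf k*w$. This yields
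\[
\big\|\lr{x/X}^2\big(\tfrac12\im(\bar Hh)-\tilde q\big)\big\|_1\la T^{-5/4}.
\]
Also $\|\lr{x/X}^2(1-S)\tilde q\|_1\le C\ell\|\lr{x/X}^2\tilde q_x\|_1\la T^{-5/4}$. Hence $\|\lr{x/X}^2(q-\tilde q)\|_1\la T^{-5/4}$, which completes the verification of \eqref{H3}.

The constant $C_*$ obtained in this way does not depend on $\ep$, so Lemma \ref{key} applies when $\ep$ is small. The last assertion of the theorem follows from Remark \ref{open}. \qed

\subsection{Proof of Theorem \ref{blow}}

We follow the refined ODE ansatz of Cazenave--Han--Martel \cite{CHM}. The function $\im(N(z)/z)$ has opposite signs on the two edges of $\Gamma$. With \eqref{A1}, this gives a nonzero $z_*\in\Gamma$ such that $N(z_*)=-z_*$ and $\mu\re z_*\ge1$. By \eqref{A2}, $N'(z_*)\le-15/8$ as a quadratic form.

Let $J$ be a large integer and $k=2J+4$. Put $s=-t\in(0,1]$, $\omega=s+x^{2k}$ and $U^0=-z_*/\omega$. Define inductively
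\[
\cR^j=\pa_sU^j+i\pa_x^2U^j+N(U^j),\qquad\pa_sZ^j+N'(U^0)Z^j=-\cR^j,\qquad U^{j+1}=U^j+Z^j,
\]
where $Z^j$ is given by Duhamel's integral from $s=0$. Then $\cR^0=i\pa_x^2U^0$ and
\[
\cR^{j+1}=i\pa_x^2Z^j+N'(U^j-U^0)Z^j+N(Z^j).
\]
The propagator of the equation for $Z^j$ from $s'$ to $s$ is bounded by $(\omega(s')/\omega(s))^{15/8}$. Induction on $j$ and $l$ gives
\[
|\pa_x^l\cR^j|+s^{-1}|\pa_x^lZ^j|\le Cs^j\omega^{-1-(2j+2+l)/(2k)}\qquad(2j+2+l\le k).
\]
Hence, for small $s$,
\[
\|\cR^J\|_{H^1}\le Cs^{J-3/2},\quad\|U^J-U^0\|_\infty\le Cs^{-1/k},\quad\|U^J\|_\infty\le2|z_*|/s,\quad\|\pa_xU^J\|_\infty\le s^{-3/2}.
\]
Consider Duhamel's equation for $Z=u-U^J$ with $Z=0$ at $s=0$, in the norm
\[
\sup_{0<s\le s_0}s^{-J/2}\big(\|Z\|_2+s^{1/2}\|Z_x\|_2\big).
\]
Its linear part has norm at most $\gamma(1+|z_*|)/J$. So it defines a contraction on the unit ball if $J$ is large and then $s_0$ is small. The resulting solution belongs to $C([-s_0,0);H^1)$, and $|u(t,0)|\to\infty$ as $t\uparrow0$. The rescaled solutions $\delta^2u(\delta^2t-s_0,\delta x)$ also blow up, and their initial data tend to $0$ in $H^1$ as $\delta\to0$. \qed

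\end{document}
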